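\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codeg}{codeg}

\begin{document}
\title{Packing degenerate graphs of linear maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $D$ and $\gamma>0$ we find $c>0$ such that, for large $n$, any
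$D$-degenerate graphs with at most $n$ vertices each, maximum degree at most
$cn$, and at most $(1-\gamma)\binom n2$ edges altogether pack into $K_n$. This
removes a factor $\log n$ from a theorem of Allen, B\"ottcher, Hladk\'y and
Piguet, and is best possible up to the value of $c$. We also prove that the
degree bound $c^Dn/\log^{10}n$, with $c=c(\gamma)$, suffices for every $D$. Thus
the degeneracy may have order $\log n$, and we show that this too is best possible.
\end{abstract}
\maketitle

\section{Introduction}

A family of graphs, the \emph{guests}, \emph{packs} into a \emph{host} graph $H$
if $H$ contains pairwise edge-disjoint copies of the guests. The packing is
\emph{perfect} if it uses every edge of $H$. We are concerned with near-perfect
packings into $K_n$ of sparse guests, which may be spanning.

Much of the work on this problem is motivated by two conjectures. Ringel's
conjecture says that $2n+1$ copies of any tree with $n$ edges pack into
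$K_{2n+1}$. The Tree Packing Conjecture of Gy\'arf\'as says that any trees
$T_1,\dots,T_n$ with $v(T_i)=i$ pack into $K_n$. B\"ottcher, Hladk\'y, Piguet and
Taraz~\cite{BHPT} obtained near-perfect packings of almost spanning trees of
bounded degree. After extensions in~\cite{MRS,FLM}, Kim, K\"uhn, Osthus and
Tyomkyn~\cite{KKOT} handled all guests of bounded degree, and Joos, Kim, K\"uhn
and Osthus~\cite{JKKO} proved both conjectures for large trees of bounded degree.
Ferber and Samotij~\cite{FS} allowed almost spanning trees of maximum degree
$O(n/\log n)$.

A graph is \emph{$D$-degenerate} if its vertices can be ordered so that each has
at most $D$ earlier neighbours. Allen, B\"ottcher, Hladk\'y and
Piguet~\cite{ABHP} proved that $D$-degenerate guests with at most $n$ vertices,
maximum degree at most $cn/\log n$ and at most $(1-\gamma)\binom n2$ edges in
total pack into $K_n$, where $c=c(\gamma,D)$. Their theorem was later developed
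into perfect packing results~\cite{ABCT,ABCHPT}, including the Tree Packing
Conjecture for large $n$ under the same degree bound. Larger degrees have been
reached for special families: Ringel's conjecture is known for large
$n$~\cite{MPS,KS}, and Janzer and Montgomery~\cite{JM} packed the $\Omega(n)$
largest trees of the Tree Packing Conjecture. For general families, even of
trees, $cn/\log n$ has to our knowledge remained the best bound.

There are two reasons for this. Above that degree, random embeddings load the host
vertices unevenly (see~\cite[Section~8.2]{ABHP}). Moreover, the proof
in~\cite{ABHP} works in every dense quasirandom host, and in that generality
$n/\log n$ is optimal, by an example of Koml\'os, S\'ark\"ozy and
Szemer\'edi~\cite{KSS}. Our main result shows that in $K_n$ the logarithm is not
needed.

\begin{thm}\label{thm:main}
Given $\gamma>0$ and $D\in\mathbb N$, there is $c>0$ such that the following is
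true for all large $n$. Every family of $D$-degenerate graphs, each with at most
$n$ vertices and maximum degree at most $cn$, and with at most
$(1-\gamma)\binom n2$ edges in total, packs into $K_n$.
\end{thm}

Only the value of $c$ can be improved, even for $D=1$. Indeed, for even $n$, a
family of $\lfloor(1-\gamma)(n-1)\rfloor-2$ perfect matchings leaves no room for a
star with $\lceil\gamma n\rceil+3$ leaves. Theorem~\ref{thm:main} implies the
approximate Tree Packing Conjecture for trees of maximum degree at most
$c(\eps)n$: the trees $T_i$ with $i\ge\eps n$ pack into $K_n$.

One can also ask how fast $D$ may grow with $n$. The method of~\cite{ABHP,ABCT}
allows roughly $\log\log\log n$, as noted in~\cite{ABCT}, and the possibility of
degeneracy far above $\log n$ is raised in~\cite[Section~8.2]{ABHP}. We determine
the correct order.

\begin{thm}\label{thm:growing}
Given $\gamma>0$, there is $c>0$ such that the following is true for all large $n$
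and all $D\in\mathbb N$. Every family of $D$-degenerate graphs, each with at most
$n$ vertices and maximum degree at most $c^Dn/\log^{10}n$, and with at most
$(1-\gamma)\binom n2$ edges in total, packs into $K_n$.
\end{thm}

\begin{prop}\label{prop:lower}
Let $n$ be large and $600\log\log n\le D\le100\log n$. There is a family of
$D$-degenerate $n$-vertex graphs of maximum degree at most $e^{-D/100}n\log^4n$,
with at most $n^2/5$ edges in total, which does not pack into $K_n$.
\end{prop}

Thus guests of degeneracy $c'(\gamma)\log n$ and maximum degree $n^{1-\gamma}$ pack
near-perfectly, while guests of degeneracy $100\log n$ and maximum degree
$O(\log^4n)$ need not pack even at density $\frac12$. For $\gamma\le\frac12$ and
$800\log\log n\le D\le c'\log n$, the largest permissible maximum degree is
$ne^{-\Theta(D)}$.

\subsection*{Proof outline and organisation of the paper}
For Theorem~\ref{thm:main} we embed all guests simultaneously. We split the host
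into boundedly many classes and give each pair of classes one purpose, using
cyclotomy as in Wilson's work on difference families~\cite{Wil}. The vertices of
large degree are embedded first, by a random greedy algorithm which avoids
overloaded host vertices. We then fill the classes one at a time, each by one
matching in an auxiliary hypergraph; this scheme comes from~\cite{KKOT,EJ}. As
in~\cite{ABHP}, an independent set of low-degree vertices is kept for the end.

With linear degrees we must control polynomially many quantities, each of which
goes wrong with constant probability in a random matching. We therefore prove a
matching lemma which tracks any number of test functions, provided their overlap is
bounded. It is a local counterpart of results of Kahn~\cite{Kahn}, Alon and
Yuster~\cite{AY}, and Ehard, Glock and Joos~\cite{EGJ}. Its proof combines
Beck--Fiala rounding~\cite{BF} with R\"odl's nibble~\cite{Rodl} and the local
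lemma; the last two were already used together in~\cite{PS}.

For Theorem~\ref{thm:growing} we keep the architecture of~\cite{ABHP}: a random
greedy embedding of each guest, completed in a reservoir by Hall's theorem. We stop
the errors from compounding by two known devices. These are martingale weights,
which we take from online edge colouring~\cite{BSVW}, and the equalising coin flips
familiar from the nibble.

Section~\ref{sec:prelim} collects tools. Sections~\ref{sec:reduce}
and~\ref{sec:proof} reduce Theorem~\ref{thm:main} to four lemmas, which are proved
in Sections~\ref{sec:match}--\ref{sec:complete}. Theorem~\ref{thm:growing} is proved
in Section~\ref{sec:growing}, and Proposition~\ref{prop:lower} in
Section~\ref{sec:concl}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}
Logarithms are natural, and $x=y\pm z$ means $|x-y|\le z$. We write $\deg(x,A)$ for
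the number of neighbours of $x$ in $A$, and $e(A,B)$ for the number of edges between
disjoint sets $A$ and $B$. Each guest comes with a fixed $D$-degenerate order. The
earlier neighbours of $x$ are its \emph{left-neighbours}, and form the set $N^-(x)$.

\subsection{Probability}
We use three standard inequalities (see~\cite{McD,Fre}). If $X$ is a function of
independent variables, the $i$th of which can change $X$ by at most $b_i$, then
\begin{equation}\label{eq:mcd}
\PP(|X-\EE X|\ge x)\le2\exp\big(-2x^2/\textstyle\sum b_i^2\big).
\end{equation}
If $(X_k)$ is a martingale with $|X_i-X_{i-1}|\le b_i$, then
\begin{equation}\label{eq:azuma}
\PP\big(\max_k|X_k-X_0|\ge x\big)\le2\exp\big(-x^2/(2\textstyle\sum b_i^2)\big).
\end{equation}
If $Y_i\in[0,b]$ are adapted to a filtration $(\mathcal F_i)$, and
$\bar Y_i=\EE(Y_i\mid\mathcal F_{i-1})$ satisfy $\sum\bar Y_i\le\mu$ always, then
\begin{equation}\label{eq:freedman}
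\PP\Big(\max_k\Big|\sum_{i\le k}(Y_i-\bar Y_i)\Big|\ge x\Big)
\le2\exp\Big(-\frac{x^2}{2b(\mu+x)}\Big).
\end{equation}

We use the local lemma in the following form~\cite{ES}. Suppose we have a graph on
finitely many events $A$, and numbers $x_A\in[0,1)$, such that
$\PP(A\mid\mathcal E)\le x_A\prod_{B\sim A}(1-x_B)$ whenever $\mathcal E$ has
positive probability and is the non-occurrence of some other events not adjacent to
$A$. Then with positive probability none of the events occurs. The next consequence
is essentially from~\cite{ES,LS}.

\begin{lem}\label{lem:perm}
Let $\pi$ be the union of independent uniformly random bijections $X_i\to Z_i$, where
all these sets are disjoint. A \emph{pattern} is an event
$\{\pi(x_1)=z_1,\dots,\pi(x_k)=z_k\}$ with $1\le k\le4$. Suppose that, in some set of
patterns, those mentioning any one element have total probability at most $1/32$.
Then some $\pi$ avoids all patterns in the set.
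\end{lem}
\begin{proof}
Join patterns which mention a common element. Let $A$ be the displayed pattern and
$\mathcal E$ be as above. Given any possible images $z_j'$ of the $x_j$, fix a
permutation $\sigma$ which preserves each $Z_i$, maps each $z_j$ to $z_j'$, and moves
only points $z_j$ and $z'_j$. For $\pi\in A$, every assignment made by $\sigma\pi$ but
not by $\pi$ mentions some $x_j$ or $z_j$. So $\pi\mapsto\sigma\pi$ injects
$A\cap\mathcal E$ into $\{\pi(x_j)=z_j'\text{ for all }j\}\cap\mathcal E$. Summing
over the images gives $\PP(A\mid\mathcal E)\le\PP(A)$. Now take $x_A=2\PP(A)$, and
note that $\sum_{B\sim A}x_B\le\frac12$.
\end{proof}

\subsection{Degenerate graphs and other tools}
A $D$-degenerate $n$-vertex graph of maximum degree at most $\Delta$ has at most $Dn$
edges, and hence
\begin{equation}\label{eq:squares}
\textstyle\sum_x\deg(x)^2\le2Dn\Delta .
\end{equation}
At least $n/(2D+1)$ of its vertices have degree at most $2D$, so there is an
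independent set of at least $n/(2D+1)^2$ such vertices. Both observations are used
in~\cite{ABHP}.

\begin{lem}[Beck--Fiala rounding]\label{lem:BF}
If a nonnegative matrix $A$ has column sums at most $\ell$, then the entries of any
real vector $y$ can be rounded up or down to integers so that each entry of $Ay$
changes by at most $\ell$.
\end{lem}
\begin{proof}
Call a row active if its entries at the non-integer coordinates of $y$ sum to more
than $\ell$. While such coordinates exist, they outnumber the active rows. So we can
move them, keeping the values of the active rows fixed, until one more becomes an
integer. Repeat this. Once a row is inactive, its value changes by at most $\ell$.
\end{proof}

\begin{lem}\label{lem:frac}
Let $\rho\le\frac19$. Suppose that in a bipartite graph with parts $X$ and $Z$, each
vertex is non-adjacent to at most a $\rho$-fraction of the other part. Then the edges
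have weights in $[0,(1+3\rho)/|Z|]$ which sum to $1$ at each vertex of $X$ and to
$|X|/|Z|$ at each vertex of $Z$.
\end{lem}
\begin{proof}
Give every pair in $X\times Z$ weight $1/|Z|$. For each non-edge $xz$ there are at
least $(1-3\rho)|X||Z|$ pairs $x'z'$ such that $xz'$, $x'z$ and $x'z'$ are edges.
Divide the weight of $xz$ equally among them; subtract each share from $xz$ and
$x'z'$, and add it to $xz'$ and $x'z$. The vertex sums do not change. An edge loses
at most a $\frac\rho{1-3\rho}$-fraction of its weight, and gains at most twice that.
\end{proof}

The last tool is a standard consequence of Weil's bound for character sums
(see~\cite[Chapter~5]{LN}).

\begin{lem}\label{lem:weil}
Given $d$ and $k$, let $q\equiv1\pmod d$ be a sufficiently large prime. For any
distinct $a_1,\dots,a_k\in\FF_q$ and any cosets $C^1,\dots,C^k$ of the subgroup of
index $d$ in $\FF_q^*$, at least $q/(2d^k)$ elements $b$ satisfy $b-a_i\in C^i$ for
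all $i$.
\end{lem}

\section{Reducing the main theorem}\label{sec:reduce}

In both theorems we may assume that $\gamma<1$, and that there are at most $2n$
guests $G_s$, each with exactly $n$ vertices. To see this, argue as in~\cite{ABHP}.
Delete all isolated vertices, and replace two guests with at most $n/2$ vertices by
their disjoint union for as long as possible. All but one of the resulting guests
have more than $n/4$ edges. Finally, add isolated vertices.

The following setting is in force in Sections~\ref{sec:proof}
and~\ref{sec:assign}--\ref{sec:complete}.

\begin{setting}\label{set}
Given $\gamma$ and $D$, put
\[
\eta=\frac{\gamma}{1000},\quad T=\Big\lceil\frac9\gamma\Big\rceil,\quad
t=\Big\lceil\frac{5D^2}{\eta}\Big\rceil,\quad\theta=\frac{\eta}{10Dt^{2D}},\quad
K_0=\Big\lceil\frac{10Dt^D}{\eta}\Big\rceil .
\]
Choose $K_1$ with $\sum_{K=K_0}^{K_1}\theta/K>1$, and then a sufficiently large prime
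$q\equiv2T+1\pmod{4T}$. The constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only
on $\gamma$ and $D$, and so may depend on $K_1$ and $q$. Now choose $\alpha$,
$\delta$, $c$ and $1/n$ in this order, each sufficiently small in terms of all
earlier constants. Put $m=n/q$ and $m'=m/t^D$.
\end{setting}

\subsection{Splitting the guests}
Let $n_K$ be the total number of guest vertices of degree greater than $K$. As
$\sum_Kn_K\le n^2$, we can fix $K\in[K_0,K_1]$ with $n_K\le\theta n^2/K$. In $G_s$
choose an independent set $I_s$ of $\lceil\alpha n\rceil$ vertices of degree at most
$2D$. The \emph{core} $Y_s$ consists of the vertices which have degree greater than
$K$ or a neighbour in $I_s$. The remaining vertices form the \emph{bulk} $X_s$. Since
$\alpha$ is small,
\begin{equation}\label{eq:core}
|Y_s|\le3Dn/K\qquad\text{and}\qquad\textstyle\sum_se(G_s[Y_s])\le2D\theta n^2/K .
\end{equation}
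A vertex is \emph{big} if its degree is at least $n^{0.99}$. Each guest has
$O(n^{0.01})$ big vertices, all in its core.

\subsection{Splitting the host}
Split $V(K_n)$ as equally as possible into \emph{cells} $V_\sigma$, indexed by
$\sigma=(a,\ell)\in\FF_q\times\ZZ_t^D$. The vertices of this cell have \emph{class}
$a$ and \emph{label} $\ell$. Let $V_a$ be the set of vertices of class $a$. Two labels
are \emph{close} if they agree in some coordinate.

Let $C_j=g^jC_0$, where $g$ generates $\FF_q^*$ and $C_0$ is the subgroup of index
$2T$. The choice of $q$ gives $-C_j=C_{j+T}$. For $0\le j<T$, write $a\to_jb$ if
$b-a\in C_j$, and say that $\{a,b\}$ has \emph{type} $j$. Each pair of distinct classes
has exactly one type and one direction, and each type has $q(q-1)/(2T)$ pairs. The
maps $z\mapsto\beta z+\beta'$ with $\beta\in C_0$ act transitively on $\FF_q$, and on
the pairs of each type.

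We reserve type $0$ for the completion, and declare each other type to be
\emph{inner} or \emph{cross}. We allocate the edges of $G_s[X_s]$ to an inner type
$i_s$, and the edges between $X_s$ and $Y_s$ to a cross type $j_s$, so that
\begin{equation}\label{eq:types}
\text{no type receives more than }(1-\gamma/2)n^2/(2T)\text{ edges.}
\end{equation}
This can be done greedily, opening a new inner or cross type whenever the next edge
set does not fit into the current one. Each closed type has received at least
$(1-2\gamma/3)n^2/(2T)$ edges, so at most $(1-\gamma/3)T\le T-3$ types are closed.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first give each guest vertex $x$ a class $h(x)$, and each core vertex $y$ a label
$\lambda(y)$. We write $X_{s,a}$, $Y_{s,a}$ and $I_{s,a}$ for the vertices of class $a$
in $X_s$, $Y_s$ and $I_s$, and $Y_{s,\sigma}$ for the vertices $y\in Y_s$ with
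$(h(y),\lambda(y))=\sigma$. A vertex $x\in I_{s,a}$ is \emph{movable} if
$h(y)\to_0a+1$ for all its neighbours $y$.

\begin{lem}[Assignment lemma]\label{lem:assign}
We can choose $h$ and $\lambda$ so that the following hold for all $s$, all classes
$a,b$ and all cells $\sigma,\sigma'$.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} If $y\in Y_s$ is adjacent to $x$, then $h(y)\to_{j_s}h(x)$ when
$x\in X_s$, and $h(y)\to_0h(x)$ when $x\in I_s$. The classes of adjacent vertices of
$X_s$ form a pair of type $i_s$. Two vertices of $X_s$ with a common neighbour in
$X_s$ have different classes.
\item\label{A2} We have $|X_{s,a}|=|X_s|/q\pm\delta n$, and likewise for $Y_s$ and
$I_s$. At least $\alpha n/(2q^2)$ vertices of $I_{s,a}$ are movable.
\item\label{A3} We have $\sum_se(X_{s,a},X_{s,b})\le(1-\frac\gamma3)m^2$ for $a\ne b$,
and
\[
\sum_se(Y_{s,\sigma},X_{s,b})\le\big(1-\tfrac\gamma3\big)mm',\qquad
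\sum_s\sum_{y\in Y_{s,\sigma}}\deg(y,Y_{s,\sigma'})\le\frac{\eta m'^2}{2K}.
\]
\item\label{A4} The ends of an edge of $G_s[Y_s]$ have close labels, unless its later
end is big. For $A\in\{X_{s,a},I_{s,a}\}$ we have $e(A,Y_s)\le2D|A|$, and for each
label $\ell$ at most $\eta|A|$ edges join $A$ to big vertices with labels close to
$\ell$.
\end{enumerate}
\end{lem}

By \ref{A2} and~\eqref{eq:core} we have
\begin{equation}\label{eq:sizes}
|Y_{s,a}|\le\eta m'/2,\qquad|X_{s,a}|\ge(1-2\eta)m,\qquad
|V_a|-|Y_{s,a}|-|X_{s,a}|=\alpha m\pm O(\delta n).
\end{equation}

Given partial embeddings $\phi_s$ of the guests, let $\deg_s(u,A)$ be the number of
neighbours in $A$ of the vertex of $G_s$ embedded on $u$, or zero if there is no such
vertex. For $u\ne u'$, let $\codeg(u,u')$ count the pairs $(s,x)$ such that $x\in X_s$
has neighbours embedded on both $u$ and $u'$.

\begin{lem}[Core lemma]\label{lem:core}
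There are edge-disjoint embeddings $\phi_s$ of the graphs $G_s[Y_s]$, with
$\phi_s(Y_{s,\sigma})\subseteq V_\sigma$, such that the following hold. Here $U$ is
the graph of the edges they use.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} For all $u$ and $b$ we have
$\sum_s\deg_s(u,X_{s,b})\le(1-\frac\gamma4)m$ and $\sum_s\deg_s(u,I_s)=O(\alpha n)$,
and $u$ has at most $\eta m/K$ $U$-neighbours in $V_b$.
\item\label{B2} For all $u\ne u'$ we have $\codeg(u,u')\le2cn$.
\item\label{B3} If $A\in\{X_{s,a},I_{s,a}\}$ and $w\in V_a\setminus\phi_s(Y_s)$, then at
most $3\eta|A|$ vertices of $A$ have a neighbour $y\in Y_s$ with $\phi_s(y)w\in U$.
\end{enumerate}
\end{lem}

\begin{lem}[Bulk lemma]\label{lem:bulk}
There are sets $L_s\subseteq X_s$ of size $O(\delta n)$ such that the $\phi_s$ extend
to edge-disjoint embeddings of the graphs $G_s-(I_s\cup L_s)$, with each vertex
embedded in its class. Writing $Z_{s,a}=V_a\setminus\im\phi_s$, we have for all
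$s,a,u,v$:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} $|Z_{s,a}|=\alpha m\pm O(\delta n)$, and $u$ has at most
$3\eta|Z_{s,a}|/K$ $U$-neighbours in $Z_{s,a}$;
\item\label{C2} $\sum_s\deg_s(u,L_s)=O(\delta n)$;
\item\label{C3} $\sum_{s:\,v\notin\im\phi_s}\deg_s(u,I_s)=O(\alpha^2n)$.
\end{enumerate}
\end{lem}

\begin{lem}[Completion lemma]\label{lem:complete}
The embeddings of Lemma~\ref{lem:bulk} extend to a packing of the guests into $K_n$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $c$ as in Setting~\ref{set}, make the reductions of
Section~\ref{sec:reduce}, and apply Lemmas~\ref{lem:assign}--\ref{lem:complete} in
turn.
\end{proof}

\section{A local matching lemma}\label{sec:match}

This section is independent of Setting~\ref{set}. For functions $f,\mu$ on the edges
of a hypergraph and a set $\cM$ of edges, put $f(\mu)=\sum_ef(e)\mu(e)$ and
$f(\cM)=\sum_{e\in\cM}f(e)$. The point of the next lemma is that neither the size of
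the hypergraph nor the number of tests is restricted.

\begin{lem}[Matching lemma]\label{lem:match}
For all $r,C\ge2$ and $\eps\in(0,1)$ there is $\kappa>0$ with the following property.
Let $\cH$ be a finite hypergraph whose edges are nonempty and have size at most $r$.
Let $\mu\ge0$ be edge weights such that the edges containing any one vertex have total
weight at most $1$, and those containing any two given vertices have total weight at
most $\kappa$. Let $\mathcal T$ be a finite family of \emph{tests}
$f\colon E(\cH)\to[0,\kappa]$ such that $f(\mu)\le C$ for each $f$, and
$\sum_{f\in\mathcal T}f(e)\le C$ for each $e$. Then $\cH$ has a matching $\cM$ with
$f(\cM)=f(\mu)\pm\eps$ for all $f\in\mathcal T$.
\end{lem}

We first record that the nibble gives a random matching with short-range dependence.

\begin{lem}\label{lem:nibble}
Given $r,\ell\ge2$ and $\eps>0$, for each sufficiently large $M$ there is $\Lambda$
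such that the following holds. Every finite multihypergraph with nonempty edges of size
at most $r$, degrees at most $M$ and codegrees at most $\ell$ has a random matching
$\cM$ with $\PP(e\in\cM)=(1\pm\eps)/M$ for all $e$. Moreover, there is a graph on its
edges, with degrees less than $\Lambda$, such that the restrictions of $\cM$ to two
disjoint edge sets with no adjacency between them are independent.
\end{lem}
\begin{proof}
We may assume that the hypergraph is $r$-uniform and $M$-regular. Indeed, pad the edges
with new vertices. Then repeatedly take $r$ disjoint copies, and add an edge through
the copies of each vertex of degree less than $M$.

Fix $\tau>0$ and $k^*$ such that $\tau e^{-r\tau}\sum_{i<k^*}p_i=1\pm\eps/2$, where
$p_i=e^{-\tau i}$. Initially all vertices are alive, and an edge is alive if all its
vertices are. In round $i=0,\dots,k^*-1$, activate each edge independently with
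probability $\tau/(Mp_i^{r-1})$. Add to $\cM$ each living activated edge which meets no
other such edge. Then kill all vertices of living activated edges. Whether $e\in\cM$
depends only on the activations within distance $k^*$ of $e$ in the intersection
graph. This gives the independence, with $\Lambda=(rM)^{2k^*+1}$.

We claim that for fixed $k$, any set $Q$ of $k$ vertices is alive at the start of round
$i$ with probability $p_i^k+o(1)$, uniformly as $M\to\infty$. Suppose this holds for
$i$ and all $k$. Let $\one_Q$ indicate that $Q$ is alive, and let $d(v)$ count the
living edges at $v\in Q$. All but $o(M)$ edges at $v$ meet $Q$ only in $v$, and all but
$o(M^2)$ pairs of them meet each other only in $v$. Applying the hypothesis to sets of
sizes $k$, $k+r-1$ and $k+2r-2$ gives
\[
\EE\Big[\one_Q\big(d(v)/M-p_i^{r-1}\big)^2\Big]=o(1).
\]
So, given that $Q$ is alive, with probability $1-o(1)$ it meets
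$(k+o(1))Mp_i^{r-1}$ living edges. None of these is activated with probability
$e^{-k\tau}+o(1)$, which proves the claim. The same calculation with $Q=e$ shows that
$e$ joins $\cM$ in round $i$ with probability $(\tau p_ie^{-r\tau}+o(1))/M$. Now sum
over $i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
Let $\ell=\lceil r^2+C\rceil$ and $\eps'=\eps/(10C+10)$. Take $M\ge\ell/\eps'$ and
$\Lambda$ from Lemma~\ref{lem:nibble}, applied with $r$, $\ell+1$ and $\eps'$. Put
$\xi=(\eps'/(M\Lambda))^2$, and let $\kappa$ be sufficiently small in terms of all
these.

Apply Lemma~\ref{lem:BF} to the vector $(M-\ell)\mu$, with one row for each vertex,
each pair of vertices and each test. Use the resulting integers as edge
multiplicities. We get a multihypergraph $\cH'$ with degrees at most $M$ and codegrees
at most $\ell+1$, in which
\[
F:=\frac1M\sum_{e\in E(\cH')}f(e)=f(\mu)\pm(C+1)\eps'
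\]
for each test $f$. Let $\cM$ be the random matching of $\cH'$ from
Lemma~\ref{lem:nibble}. Then $\EE f(\cM)=(1\pm\eps')F$.

For each test $f$ and each $j$, let $S=S_{f,j}$ be the set of edges of $\cH'$ with
$2^{-j-1}<f(e)\le2^{-j}$. Only $j$ with $2^{-j-1}<\kappa$ are relevant. If
$|S|>2^{j/2}$, let $A_S$ be the event that $f(\cM\cap S)$ differs from its mean by more
than $\eps'2^{-j}|S|/M$. Split $S$ into $\Lambda$ independent sets of the dependency
graph and apply~\eqref{eq:mcd} to each. This gives
$\PP(A_S)\le2\Lambda e^{-2\xi|S|}\le e^{-\xi|S|}$.

Put $x_S=e^{-\xi|S|/2}$, and join two events if their sets contain equal or adjacent
edges. For a given $j$, each edge lies in at most $C2^{j+1}$ of the sets $S_{f,j}$.
Hence, as $\kappa$ is small,
\[
\sum_{S'\sim S}x_{S'}\le\Lambda|S|\sum_{j:\,2^{-j-1}<\kappa}C2^{j+1}e^{-\xi2^{j/2}/2}
\le\xi|S|/4 .
\]
So $x_S\prod_{S'\sim S}(1-x_{S'})\ge e^{-\xi|S|}$, and by the local lemma some outcome
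avoids all the $A_S$. A set with $|S|\le2^{j/2}$ contributes a deviation of at most
$2^{-j/2}$. Thus for this outcome
$|f(\cM)-\EE f(\cM)|\le2\eps'F+\sum_j2^{-j/2}\le\eps/2$, and the lemma follows.
\end{proof}

\section{Assigning classes and labels}\label{sec:assign}

\begin{proof}[Proof of Lemma~\ref{lem:assign}]
\emph{Classes.} Fix $s$. Join two vertices of $X_s$ if they are adjacent or have a
common neighbour in $X_s$. This graph has a proper colouring with $K^2+1$ colours. We
treat $Y_s$ first, then $X_s$ colour by colour, and then $I_s$. Each vertex has its own
independent uniformly random ordering of $\FF_q$, and takes the first admissible value
$b$ as its class. For a core vertex all values are admissible. For $x\in I_s$ we
require $h(y)\to_0b$ for all neighbours $y$. For $x\in X_s$ we require that
\begin{itemize}
\item $h(y)\to_{j_s}b$ for all neighbours $y\in Y_s$;
\item $h(x')\to_{i_s}b$ for all neighbours $x'\in X_s$ treated before $x$;
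\item $b\ne h(z)$ for all $z$ treated before $x$ which share with $x$ a neighbour in
$X_s$.
\end{itemize}
By the last rule, two treated neighbours of $x$ have the same class only if both are in
the core. So the at most $K$ coset conditions are consistent. At most $K^2$ further
values are excluded, and Lemma~\ref{lem:weil} provides an admissible value. This gives
\ref{A1}.

Consider the following $O(1)$ statistics: the sizes of $X_{s,a}$, $Y_{s,a}$ and
$I_{s,a}$, the number of movable vertices in $I_{s,a}$, and the numbers
$e(X_{s,a},X_{s,b})$, $e(Y_{s,a},X_{s,b})$ and $\sum_{y\in Y_{s,a}}\deg(y,Y_{s,b})$.
Changing the ordering at a vertex $v$ directly affects $O(\deg v)$ other vertices. The
effect then spreads through at most $K^2+1$ colours, with bounded branching, and
reaches no other core vertex. So each statistic changes by $O(\deg v+1)$.
By~\eqref{eq:mcd} and~\eqref{eq:squares}, it deviates from its mean by more than
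$\delta n$ with probability at most $2e^{-\Omega(\delta^2/c)}$. Fix an outcome with no
such deviation.

We now find the means. The distribution of $h$ is invariant under the maps
$z\mapsto\beta z+\beta'$ with $\beta\in C_0$. So each vertex has a uniformly
distributed class, and each edge allocated to a type is uniformly distributed on the
pairs of that type. For $x\in I_s$, Lemma~\ref{lem:weil} always gives some $b$ with
$h(z)\to_0b$ for all $z\in N(x)\cup\{x\}$. Since $a\to_0a+1$, symmetry shows that $x$
has class $a$ and is movable with probability at least $q^{-2}$. This proves \ref{A2}.
By~\eqref{eq:types},
\begin{equation}\label{eq:pairs}
\sum_se(X_{s,a},X_{s,b}),\ \sum_se(Y_{s,a},X_{s,b})
\le\big(1-\tfrac\gamma2\big)\frac{n^2}{q(q-1)}+2\delta n^2\le(1-0.4\gamma)m^2 .
\end{equation}
The classes of core vertices are independent, so~\eqref{eq:core} gives
\[
\sum_s\sum_{y\in Y_{s,a}}\deg(y,Y_{s,b})\le\frac{4D\theta m^2}K+2\delta n^2
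\le\frac{\eta m'^2}{2K}.
\]
This proves the first and last parts of \ref{A3}. Also
$e(X_{s,a},Y_s)\le Dm+O(\delta n)\le2D|X_{s,a}|$, and $e(I_{s,a},Y_s)\le2D|I_{s,a}|$ by
the choice of $I_s$.

\emph{Labels.} Give the big vertices of $G_s$ independent uniformly random labels. For
given $A$ and $\ell$, the number of edges counted at the end of \ref{A4} has mean at
most $(D/t)\cdot2D|A|\le\eta|A|/2$. As $|A|=\Omega(\alpha n)$, by~\eqref{eq:mcd}
and~\eqref{eq:squares} some outcome satisfies all $O(1)$ of these requirements. Label
the other core vertices in the degenerate order, copying the $i$th coordinate from the
$i$th left-neighbour in $Y_s$ whenever there is one. This gives \ref{A4}.

Finally, add a uniformly random element of $\ZZ_t^D$ to all labels of $G_s$,
independently for each $s$. This preserves \ref{A4}. By~\eqref{eq:pairs}, the middle sum
in \ref{A3} has mean at most $(1-0.4\gamma)mm'$, and each guest contributes at most $Dn$
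to it. By~\eqref{eq:mcd}, with high probability all these sums are within $n^{1.6}$ of
their means.
\end{proof}

\section{Embedding the cores}\label{sec:core}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
We embed the cores one after another, each in the degenerate order. Throughout, $U$ is
the graph of edges used so far. The \emph{loads} of a host vertex $u$ are the $O(1)$
quantities
\[
\sum_s\deg_s(u,X_{s,b}),\qquad\sum_s\deg_s(u,Y_{s,\sigma'}),\qquad\sum_s\deg_s(u,I_s).
\]
Their \emph{targets} are $(1-\frac\gamma3)m$, $\eta m'/(2K)$ and $5D\alpha n^2/m'$
respectively. By \ref{A3} and the choice of $I_s$, the total contribution to a load of
all vertices assigned to one cell is at most $m'$ times its target. We \emph{freeze}
$u$ once one of its loads exceeds $1+4\eta$ times the target by more than $\delta n$.
We halt if more than $\eta m'$ vertices are frozen.

Call the big vertices and their left-neighbours in the core \emph{special}. While
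embedding $G_s$, let $\Gamma$ join two host vertices if they carry special vertices of
the same earlier guest. We embed $y\in Y_{s,\sigma}$ uniformly at random in $V_\sigma$,
avoiding
\begin{enumerate}[label=(\roman*)]
\item frozen vertices, and vertices already used by $G_s$;
\item $U$-neighbours of the images of the left-neighbours of $y$ in $Y_s$;
\item if $y$ is special, the vertices which already carry at least $n^{0.02}$ special
vertices, and those within $\Gamma$-distance $2$ of the image of a special vertex of
$G_s$.
\end{enumerate}
A step raises a load by at most $cn$, so no load ever exceeds $1+4\eta$ times its target
by more than $2\delta n$. In particular
\begin{equation}\label{eq:U}
\textstyle\sum_s\deg_s(u,Y_{s,\sigma'})\le\eta m'/K ,
\end{equation}
and this also bounds the number of $U$-neighbours of $u$ in $V_{\sigma'}$. So \ref{B1}
holds throughout.

Rule (i) excludes at most $3\eta m'/2$ vertices by~\eqref{eq:sizes}, and rule (ii) at
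most $\eta m'$ by~\eqref{eq:U}. Each guest has $O(n^{0.01})$ special vertices, so
$\Gamma$ has maximum degree $O(n^{0.03})$ and rule (iii) excludes $O(n^{0.99})$
vertices. Thus at least $(1-3\eta)m'$ choices remain, and each has conditional
probability at most $(1+4\eta)/m'$. By~\eqref{eq:freedman}, a given vertex is frozen with
probability $O(e^{-\Omega(\delta^2/c)})$. By Markov's inequality we halt with probability
at most $\frac12$. It now suffices to show that with probability $1-o(1)$ we either halt
or obtain \ref{B2} and \ref{B3}.

By rule (iii), two host vertices $u,u'$ both carry special vertices in at most one
guest. So pairs of big vertices contribute at most $cn$ to $\codeg(u,u')$. Any other
pair contributes at most $n^{0.99}$, at the step when its second vertex is embedded.
Bulk vertices have degree at most $K$, so the conditional expectations of these
contributions sum to at most
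\[
\frac{2K}{m'}\sum_s\big(\deg_s(u,X_s)+\deg_s(u',X_s)\big)=O(1).
\]
Now \ref{B2} follows from~\eqref{eq:freedman} and a union bound.

For \ref{B3}, fix $s$, $A$ and $w$, and put $\omega(y)=\deg(y,A)$. If
$w\notin\phi_s(Y_s)$, then all edges of $U$ at $w$ come from guests other than $G_s$. So
it suffices to bound the total weight $\omega$ of those $y\in Y_s$ for which
$\phi_s(y)w$ is used by another guest.

First consider big $y$. By \ref{A4}, those whose label is close to the label of $w$ have
total weight at most $\eta|A|$. For any other big $y$, both $\phi_s(y)$ and $w$ carry
special vertices of the guest which uses $\phi_s(y)w$. Suppose this happens for two
vertices $y,y'$, with guests $G_r$ and $G_{r'}$. Then the last of $G_r,G_{r'},G_s$ has
two special images at $\Gamma$-distance at most $2$, contrary to (iii). So the big
vertices contribute at most $\eta|A|+cn$.

Now let $y$ be a core vertex which is not big. It starts to contribute in one of three
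ways. It may be embedded on a $U$-neighbour of $w$. A vertex of a later guest with a
left-neighbour on $w$ may be embedded on $\phi_s(y)$. Or a vertex of a later guest with
a left-neighbour on $\phi_s(y)$ may be embedded on $w$. By~\eqref{eq:U}, each way has at
most $\eta m'/K$ opportunities, each of conditional probability at most $2/m'$. So the
conditional expectations of the contributions of all such $y$ sum to at most
$(6\eta/K)\cdot2D|A|\le\eta|A|/2$. One step contributes at most $Dn^{0.99}$.
By~\eqref{eq:freedman}, the total exceeds $\eta|A|$ with probability at most
$2\exp(-\Omega(\alpha^2n^{0.01}))$. A union bound gives \ref{B3}.
\end{proof}

\section{Embedding the bulk}\label{sec:bulk}

\begin{proof}[Proof of Lemma~\ref{lem:bulk}]
From now on $U$ is fixed. We work in stages $a=0,\dots,q-1$. In stage $a$ we embed most
of each $X_{s,a}$ into $V_a$, and add the rest to $L_s$, which is initially empty. We
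maintain the following statements about the completed stages.
\begin{enumerate}[label=(\alph*)]
\item\label{Ia} If stage $b$ is complete, $u\in V_b$ and $b'>b$, then the bulk vertices
embedded on $u$ have at most $(1-\frac\gamma4)m$ neighbours in the sets $X_{s,b'}$
altogether.
\item\label{Ib} If stage $b$ is complete, $b'>b$ and $v\in V_{b'}$, then for each $s$ at
most $\frac{3\eta}{2K}e(X_{s,b},X_{s,b'})+\delta n$ edges join $X_{s,b'}$ to vertices of
$X_{s,b}$ embedded on $U$-neighbours of $v$.
\item\label{Ic} Each stage raises each $\codeg(u,u')$ by at most $\sqrt n$, each $|L_s|$
by at most $\delta n$, and each $\sum_s\deg_s(u,L_s)$ by $O(\delta n)$.
\end{enumerate}

\emph{The hypergraph.} Consider stage $a$. The \emph{slots} of $G_s$ are the pairs
$(s,w)$ with $w\in V_a\setminus\phi_s(Y_s)$; let $z_s\ge(1-\eta)m$ be their number. For
$x\in X_{s,a}$ and a slot $(s,w)$, consider the host edges from $w$ to the images of the
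embedded neighbours of $x$. If none is in $U$, we form a hyperedge $e(s,x,w)$ consisting
of $x$, the slot $(s,w)$, and these host edges. It has size at most $K+2$.

By \ref{A1}, the host edges in question join $V_a$ to sets $V_b$ such that either
$b\to_ja$ for a cross type $j$, or $b<a$ and $\{a,b\}$ has inner type. So no host edge is
considered in two stages. A matching in this hypergraph therefore extends the $\phi_s$
edge-disjointly.

By \ref{B1}, each $x$ fails to form a hyperedge with at most $K\cdot\eta m/K\le2\eta z_s$
slots. By \ref{B3} and \ref{Ib}, each slot fails to form a hyperedge with at most
$5\eta|X_{s,a}|$ vertices. Lemma~\ref{lem:frac} and~\eqref{eq:sizes} thus give weights
$\mu(e)\le(1+17\eta)/m$ with total $1$ at each $x$, and total
$|X_{s,a}|/z_s\in[1-2\alpha,1]$ at each slot of $G_s$.

A host edge $uw$ with $u\in V_b$ and $w\in V_a$ lies in at most $\sum_s\deg_s(u,X_{s,a})$
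hyperedges. If $\{a,b\}$ has cross type then only core vertices contribute to this sum,
and if it has inner type then only bulk vertices do. By \ref{B1} or \ref{Ia}, the total
weight at $uw$ is at most $(1+17\eta)(1-\frac\gamma4)\le1$.

Two host edges $uw$ and $u'w$ lie together in at most $\codeg(u,u')\le3cn$ hyperedges, by
\ref{B2} and \ref{Ic}. A slot and a host edge lie together in at most $cn$ hyperedges, by
the degree bound. Any other pair lies in at most one. So every pair has total weight
$O(c)$.

\emph{The tests.} We use the following functions of $e(s,x,w)$, for all guests $G_r$,
classes $b>a$ and host vertices $u,v$. They refer to the embeddings and the sets $L_s$ at
the start of the stage.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\one[w=u]\deg(x,X_{s,b})$, where $u\in V_a$.
\item\label{T2} $\one[s=r,\ wv\in U]\deg(x,X_{s,b})$, where $v\in V_b$.
\item\label{T3} $\one[w=u]\deg_s(v,N(x)\cap X_s)$, where $u\in V_a$ and $v\ne u$.
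\item\label{T4} $\one[w=u]\deg(x,L_s)$, where $u\in V_a$.
\item\label{T5} $\one[s=r]$, and $\one[x\text{ has a neighbour embedded on }u]$.
\item\label{T6} $\one[s=r,\ wu\in U]$.
\item\label{T7} $\one[w=v]\deg_s(u,I_s)$, where $v\in V_a$.
\end{enumerate}
The value $f(\mu)$ is $O(1)$ for \ref{T3}, because $\sum_s\deg_s(v,X_s)=O(n)$. It is
$O(n)$ for all the others. Divide \ref{T3} by $\sqrt n$ and the others by $n$. The
resulting tests take values at most $c$, and their sum at any hyperedge is $O(1)$. Apply
Lemma~\ref{lem:match} with $r=K_1+2$, $C=O(1)$ and $\eps=\delta$. We obtain a matching
$\cM$ for which the undivided functions satisfy $f(\cM)=f(\mu)\pm\delta n$, with error
$\delta\sqrt n$ in the case of \ref{T3}.

\emph{Consequences.} For \ref{T1} we have $f(\mu)\le(1+17\eta)(1-\frac\gamma3)m$ by
\ref{A3}, which gives \ref{Ia}. For \ref{T2} we have
$f(\mu)\le(1+17\eta)(\eta/K)e(X_{r,a},X_{r,b})$ by \ref{B1}, which gives \ref{Ib}. Two
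vertices embedded in this stage have no common neighbour in the bulk, by \ref{A1}. So
\ref{T3} gives the first part of \ref{Ic}, since $u$ and $u'$ lying in $V_a$ contribute
at most $2\delta\sqrt n+O(1)$ between them.

The weight at each $x$ is $1$. Hence \ref{T5} shows that at most $\delta n$ vertices of
each guest are left out, and that at most $\delta n$ of all the vertices left out have a
previously embedded neighbour on $u$. For \ref{T4} we have
$f(\mu)\le(2/m)\sum_sK|L_s|=O(\delta n)$, which accounts for the vertex newly embedded on
$u$. This completes \ref{Ic}, and \ref{C2} follows.

The first part of \ref{C1} follows from~\eqref{eq:sizes}. The weight at each slot is at
least $1-2\alpha$. So by \ref{T6} and \ref{B1}, the number of $U$-neighbours of $u$ in
$Z_{r,a}$ is at most $2\alpha\eta m/K+\delta n\le3\eta|Z_{r,a}|/K$. In the same way,
\ref{T7} and \ref{B1} bound the sum in \ref{C3} by
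$2\alpha\cdot O(\alpha n)+\delta n=O(\alpha^2n)$. Here we use that all neighbours of $I_s$
are in the core, so $\deg_s(u,I_s)$ never changes.
\end{proof}

\section{Completing the embedding}\label{sec:complete}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Call a guest edge \emph{late} if it has an end in $I_s\cup L_s$. We first change some
classes so that all late edges lie on pairs of type $0$. The only host edges used so far
on such pairs are in $U$.

Go through $L_s$, using Lemma~\ref{lem:weil} to give each $x$ a new class $b$ such that
$h(y)\to_0b$ for every neighbour $y$ which is embedded or already has its new class. By
\ref{A2} and \ref{C1}, the number of unembedded vertices of class $a$ now differs from
$|Z_{s,a}|$ by $O(\delta n)$, and these differences sum to zero. We can remove them by
moving, for each $a$, a suitable number $O(\delta n)$ of movable vertices from class $a$
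to class $a+1$. By \ref{A2} there are enough of these. Let $\Phi_{s,a}$ be the resulting
set of unembedded vertices of class $a$. Then $|\Phi_{s,a}|=|Z_{s,a}|\ge\alpha m/2$ and
$|\Phi_{s,a}\setminus I_{s,a}|=O(\delta n)$.

Choose independent uniformly random bijections from each $\Phi_{s,a}$ to the slots
$\{s\}\times Z_{s,a}$. A late edge with two unembedded ends lies inside $L_s$, and its
ends have different classes. By \ref{C2} and \ref{C3}, the expected number of late edges
mapped to a given host edge is therefore at most
\begin{equation}\label{eq:late}
\frac{O(\alpha^2n)+O(\delta n)}{\alpha m/2}+\frac{2\sum_sK|L_s|}{(\alpha m/2)^2}=O(\alpha).
\end{equation}

We apply Lemma~\ref{lem:perm} with two kinds of pattern. Those of the first kind map a
late edge into $U$. Those of the second kind map late edges of two different guests to
the same host edge. Unembedded vertices have degree at most $K$, and different guests are
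independent. So by~\eqref{eq:late} the patterns of the second kind which mention a given
vertex or slot have total probability $O(\alpha)$.

By \ref{C1}, the patterns of the first kind which mention a given vertex have total
probability at most $K\cdot3\eta/K$. For a slot $(s,w)$ with $w\in Z_{s,a}$, we apply
\ref{B3} to the vertices of $I_{s,a}$ and count all other vertices of $\Phi_{s,a}$
trivially. This bounds the total probability by
$(3\eta|I_{s,a}|+O(\delta n))/|Z_{s,a}|\le4\eta$. As $4\eta+O(\alpha)<1/32$, some choice
of bijections avoids all patterns, and it completes the packing.
\end{proof}

\section{Growing degeneracy}\label{sec:growing}

In this section we prove Theorem~\ref{thm:growing}, and Setting~\ref{set} is no longer in
force. Put
\[
\rho=\gamma/4,\qquad c=\rho^{1000},\qquad N=\rho^{-10D}(\log n)^{1/10},\qquad\Delta=n/N^{100}.
\]
The guests have maximum degree at most $\Delta$, so we may assume $n\ge N^{100}$. Note
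that $N$ is large, that $4D\le\rho^{-D}\le N^{0.1}$, and that $\log n\le N^{10}$.

Given edge-disjoint graphs $H$ and $R$ on the host vertices, and $p\in[\rho,1]$, define
\[
a_S(v)=p^{-|S|}\one[S\subseteq N_H(v)],\qquad b_S(v)=\rho^{-|S|}\one[S\subseteq N_R(v)],
\qquad\av f=\frac1n\sum_vf(v).
\]
We write $a_u$ for $a_{\{u\}}$ and $b_u$ for $b_{\{u\}}$. A pair $(S,S')$ of disjoint sets
is \emph{admissible} if $|S|\le D+2$ and $|S'|\le4D$. Then $a_Sb_{S'}\le N^{0.7}$. There are
at most $\exp(N^{11})$ admissible pairs.

\begin{lem}\label{lem:one}
Suppose that $\av{a_S}=1\pm N^{-30}$ and $\av{a_Sb_{S'}}=1\pm N^{-2}$ for all admissible
pairs, and let $G$ be a guest. There is a random procedure which embeds $G$ into $H\cup R$
with probability at least $1-\exp(-N^{20})$, and otherwise uses no edges, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{Oa} each edge of $H$ is used with probability at most
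$(1+N^{-20})2e(G)/(pn^2)$;
\item\label{Ob} any two edges of $H$ with a common end are both used with probability at
most $N^{-81}/n$;
\item\label{Oc} the expected number of edges of $R$ used at any vertex is at most $N^{-4}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $I$ be an independent set of $\delta n:=\lceil n/N^5\rceil$ vertices of degree at most
$2D$. Move it to the end of the order, and number the vertices accordingly. We embed $G-I$
into $H$ vertex by vertex, maintaining weights $W(v)$ which are initially $1$. At step $x$
put $S_x=\phi(N^-(x))$, and embed $x$ on $v$ with probability
\[
P_x(v)=\frac{W(v)a_{S_x}(v)}{n\av{Wa_{S_x}}}.
\]
Then set the weight of the chosen vertex to zero, and divide each other weight $W(v)$ by
$1-P_x(v)$. Each $W(v)$ is a martingale. We halt if some weight exceeds $2/\delta$, or if
$\av{Wa_Sb_{S'}}$ is more than $N^{-30}$ from its initial value for some admissible pair.
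Until then $P_x(v)\le N^6/n$.

\emph{The process is unlikely to halt.} Each $\av{Wa_Sb_{S'}}$ is a martingale whose steps
are at most $N^6/n$. By~\eqref{eq:azuma} it causes a halt with probability at most
$2\exp(-N^{28}/2)$.

Fix a host vertex $v$. For an initial segment $J$ of $G-I$, follow the sum
\[
\sum_{x\in J}\ \prod_{y\in N^-(x)\text{ embedded}}a_v(\phi(y))
\]
until $v$ is used or we halt. It starts at $|J|$. Step $y$ changes it by
$(a_v(\phi(y))-1)m_y$, where $m_y$ is the sum of the current terms with $y\in N^-(x)$. As
$v$ is unused, $v\notin S_y$, so the conditional mean of $a_v(\phi(y))$ is
$\av{Wa_{S_y}a_v}/\av{Wa_{S_y}}=1\pm5N^{-30}$. We have $m_y/\rho\le N^{0.2}\deg(y,J)$, and so
$\sum_ym_y\le N^{0.3}|J|$. By~\eqref{eq:azuma} and~\eqref{eq:squares}, the sum stays within
$nN^{-30}$ of $|J|$ plus its accumulated drift, except with probability
$2\exp(-N^{39}/2)$. The same argument applies with $I$ and $b_v$ in place of $J$ and $a_v$,
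the conditional mean now being $1\pm2N^{-2}$.

Suppose none of these unlikely events occurs; by the union bound this has probability at
least $1-\exp(-N^{20})$. Otherwise we use no edges. Step $x$ lowers $1/W(v)$ by
$a_{S_x}(v)/(n\av{Wa_{S_x}})$ if $v$ remains unused. So after $k$ steps each unused $v$
satisfies
\[
1/W(v)=1-k/n\pm N^{-28}.
\]
Hence we never halt. At the end, each vertex of the set $Z$ of unused vertices has weight
$(1\pm2N^{-23})/\delta$. For $x\in I$ write $\beta_x=b_{\phi(N(x))}\le N^{0.2}$. Then for
$v\in Z$ and $|S'|\le4D$ we have
\begin{equation}\label{eq:hall}
\sum_{x\in I}\beta_x(v)=(1\pm N^{-1})\delta n,\qquad
\sum_{w\in Z}b_{S'}(w)=(1\pm2N^{-2})\delta n .
\end{equation}

\emph{Completion.} Join $x\in I$ to $v\in Z$ if $\beta_x(v)>0$. A perfect matching in this
graph completes the embedding using edges of $R$. By~\eqref{eq:hall}, all degrees are at
least $N^{-0.2}\delta n/2$. If Hall's condition fails, there are thus sets $A\subseteq I$ and
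$B\subseteq Z$, both of at least this size, with no edges between them. Each $x\in I$ shares
a neighbour with at most $2D\Delta$ vertices of $I$. Expanding the square and
using~\eqref{eq:hall} for all other pairs, we get
\[
|B||A|^2\le\sum_{v\in Z}\Big(\sum_{x\in A}(\beta_x(v)-1)\Big)^2
\le6N^{-2}|A|^2\delta n+2D\Delta N^{0.4}|A|\delta n\le7N^{-2}|A|^2\delta n .
\]
This contradicts the lower bound on $|B|$.

\emph{Probability estimates.} Fix an edge $yx$ of $G-I$ with $y<x$, and an ordered pair
$(u,v)$ adjacent in $H$. Consider the product $\Pi$ of the two factors
\[
W(u)\prod_{z\in N^-(y)\text{ embedded}}a_u(\phi(z))\qquad\text{and}\qquad
W(v)\prod_{z\in N^-(x)\setminus\{y\}\text{ embedded}}a_v(\phi(z)).
\]
At step $y$ replace the first factor by $n\one[\phi(y)=u]$, and at step $x$ replace the second
by $pn\one[\phi(x)=v]$. Set $\Pi=0$ if we halt. Initially $\Pi=1$. At a step $z$ outside
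$N^-(x)\cup N^-(y)\cup\{x,y\}$, the mean of $\Pi$ does not increase, because
$1-P_z(u)-P_z(v)\le(1-P_z(u))(1-P_z(v))$. At each of the at most $2D+1$ other steps, it is
multiplied by at most $(1-N^6/n)^{-2}\av{Wa_S}/\av{Wa_{S_z}}$ for a set $S$ of size at most
$D+2$, or by at most $(1-N^6/n)^{-1}/\av{Wa_{S_z}}$. Both are at most $1+5N^{-30}$. So the
procedure succeeds with $\phi(y)=u$ and $\phi(x)=v$ with probability at most
$(1+N^{-20})/(pn^2)$. Summing gives \ref{Oa}.

By~\eqref{eq:squares}, the probability in \ref{Ob} is at most
$2Dn\Delta(N^6/n)^3\le N^{-81}/n$. Finally, $\EE W(u)=1$ at all times. So each vertex of $G-I$
is embedded on $u$ with probability at most $2\rho^{-D}/n$, and by Markov's inequality the
procedure succeeds with $u\in Z$ with probability at most $2\delta$. The expectation in
\ref{Oc} is thus at most $4D\delta\rho^{-D}+4D\delta\le N^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growing}]
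Put each edge of $K_n$ independently into $R_0$ with probability $\rho$, and otherwise into
$H_0$. Define
\[
p_0=1-\rho,\qquad\tau_s=(1+N^{-20})\frac{2e(G_s)}{p_{s-1}n^2},\qquad p_s=(1-\tau_s)p_{s-1}.
\]
Then $p_s\ge1-\rho-(1+N^{-20})(1-\gamma)\ge\rho$ and $\tau_s\le N^{0.2}/n$. In stage $s$ we apply
Lemma~\ref{lem:one} to $G_s$, $H_{s-1}$, $R_{s-1}$ and $p_{s-1}$, and delete the edges used. We
also discard each other edge of $H_{s-1}$ independently, with a probability chosen so that its
overall probability of deletion in this stage is exactly $\tau_s$. This is possible by
\ref{Oa}. Call the remaining graphs $H_s$ and $R_s$.

For an admissible pair $(S,S')$, let $Q_s$ be $\av{a_Sb_{S'}}$ evaluated for $H_s$, $p_s$ and
the \emph{initial} graph $R_0$. We stop if an embedding fails, if some $Q_s$ is not
$1\pm N^{-30}$, or if some vertex has lost more than $nN^{-3}$ edges of $R_0$. Until then the
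hypotheses of Lemma~\ref{lem:one} hold, since replacing $R_0$ by $R_s$ changes $Q_s$ by at most
$4DN^{0.7}N^{-3}\le N^{-2.2}$. The first reason for stopping has probability $o(1)$. So has the
third, by \ref{Oc} and~\eqref{eq:freedman} with $b=\Delta$.

It remains to follow $Q_s$. By~\eqref{eq:mcd}, $Q_0=1\pm N^{-31}$ except with probability
$\exp(-N^{30})$. By \ref{Ob}, two edges of $H_{s-1}$ with a common end are both deleted in stage
$s$ with probability at most $N^{-81}/n+3\tau_s^2\le N^{-80}/n$. By inclusion--exclusion, a
common neighbour of $S$ remains one with probability $(1-\tau_s)^{|S|}(1\pm N^{-79}/n)$. Hence
the conditional mean of $Q_s$ is $(1\pm N^{-79}/n)Q_{s-1}$.

Write $Q_s=(1-\tau_s)^{-|S|}Q_{s-1}-Y_s$, where $Y_s\in[0,N]$ accounts for the common neighbours
lost. The conditional means of the $Y_s$ sum to at most $N^2$. The guest uses at most $\Delta$
edges at each vertex. The number of edges discarded at a vertex is a sum of independent
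indicators with mean at most $N$, so it exceeds $nN^{-85}\ge N^{15}$ with probability at most
$\exp(-N^{15})$. Thus $Y_s\le N^{-83}$ except with probability $(D+2)\exp(-N^{15})$, and
truncating $Y_s$ at $N^{-83}$ changes its conditional mean by less than $N^{-80}/n$.
Apply~\eqref{eq:freedman} to the truncated variables with $x=N^{-31}$. We find that
$Q_s=Q_0\pm2N^{-31}$ for all $s$, except with probability $\exp(-N^{14})$. By a union bound over
admissible pairs, with high probability we never stop, and all guests are packed.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection{Limits on the degeneracy}
The following is a first-moment argument, in the spirit of the bound of Bollob\'as, Janson and
Scott~\cite{BJS} for packing two random graphs.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $k=\lfloor e^{D/100}/100\rfloor$, $b=\lfloor k/\log^3n\rfloor$ and $\ell=\lfloor k/20\rfloor$.
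Then $k\le n/100$, $b\to\infty$ and $Db=o(n)$. We take $s^*=\lfloor n/(5D)\rfloor$ independent
random guests. Each has $D$ disjoint blocks of $b$ \emph{centres}, and $k$ \emph{groups} of
$\lfloor(n-Db)/k\rfloor$ further vertices; its other vertices are isolated. Each group picks an
independent uniformly random centre from each block and is completely joined to it. The guests
are $D$-degenerate and have at most $n^2/5$ edges in total. By Chernoff's bound, with high
probability each centre is picked at most $2k/b$ times, which gives the degree bound.

Suppose the guests pack, and choose distinct host vertices $w_1,\dots,w_\ell$ at random. Call
$(s,i)$ \emph{good} if $w_i$ carries a vertex from a group of $G_s$, and no other $w_j$ carries a
vertex of that group. This has probability at least $1-(Db+k)/n-\ell/k\ge0.9$, so for some choice
at least $0.9s^*\ell$ pairs are good. Record the images of all centres, the good pairs, and the
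group belonging to each good pair. The number of possible records is at most
\[
n^{Dbs^*}(k+1)^{s^*\ell}\le\exp\big((1/500+o(1))\ell n\big).
\]

Fix a record, and let $n_i\le n/5$ be $D$ times the number of good pairs $(s,i)$. Then
$\sum_in_i\ge0.17\ell n$. For each $i$, the $n_i$ centres picked by the corresponding groups must
have distinct images, since the edges at $w_i$ are used only once. All these images are
independent, and each is uniform on a set of size $b$. Br\`egman's theorem~\cite{Bre} says that a
square $0/1$-matrix with row sums $r_j$ has permanent at most $\prod_j(r_j!)^{1/r_j}$. Apply it to
the incidence matrix of these $n_i$ sets, with $n-n_i$ all-one rows added. The probability that the
$n_i$ images are distinct is then at most
\[
\frac{(b!)^{n_i/b}(n!)^{1-n_i/n}}{b^{n_i}(n-n_i)!}
\le\exp\big(-n_i-(n-n_i)\log(1-n_i/n)+o(n)\big)\le\exp\Big(-\frac{n_i^2}{2n}+o(n)\Big).
\]
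By convexity, the product over $i$ is at most $\exp(-\ell n/100)$. A union bound over records shows
that with high probability there is no packing.
\end{proof}

\subsection{Constants in Theorem~\ref{thm:main}}
Our $c$ is extremely small, while the example in the introduction shows only that $c\le\gamma$.
Proposition~\ref{prop:lower} suggests the following common strengthening of our two theorems. By
Theorem~\ref{thm:main} it holds for $D$ in any bounded range, and by Theorem~\ref{thm:growing} it
holds for $D\ge\log\log n$.

\begin{qu}
Is there $c=c(\gamma)>0$ such that maximum degree at most $c^Dn$ suffices in
Theorem~\ref{thm:growing} for every $D$?
\end{qu}

\subsection{Other hosts and perfect packings}
By the example from~\cite{KSS}, Theorem~\ref{thm:main} does not extend to general quasirandom hosts.
Our proof uses the completeness of the host in the class structure of Section~\ref{sec:reduce}. The
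unused edges inherit that structure, so the perfect packing results of~\cite{ABCT,ABCHPT} do not
apply to them directly. We have not obtained the exact Tree Packing Conjecture for trees of maximum
degree $cn$.

\end{document}
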